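\documentclass[twocolumn,aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\U}{{\cal U}}
\newcommand{\ah}{\hat{a}}
\newcommand{\bh}{\hat{b}}

\begin{document}

\title{Universal vortex-core signatures of Majorana fermions in spin-orbit coupled atomic Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically how a Majorana fermion enters the vortex core of a trapped two-dimensional Fermi gas with Rashba coupling. The results are asymptotically exact consequences of the Bogoliubov-de Gennes equation near the topological transition. They hold at any coupling strength, for a generic vortex profile that varies regularly with the Zeeman field. (i) The spin-down core density has neither a jump nor a kink, because the kink from the Majorana mode is cancelled by the other states. (ii) The local density of states at the core has a universal line shape. We obtain the Majorana weight in closed form as a function of field and atom number $N$, and show that its line stays isolated by a gap of order $N^{-1/3}$ throughout the transition. This gives two parameter-free tests, one of which does not require the line to be resolved.
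\end{abstract}

\maketitle

A vortex in a two-dimensional (2D) topological superfluid binds a Majorana fermion \cite{Read}, and several such vortices can store quantum information nonlocally \cite{Nayak}. Identifying this state remains difficult. A peak at zero energy is not enough, since non-topological vortices produce such peaks too \cite{Bjornson,Zhu}. One would like a signature whose size and shape are fixed by theory.

An $s$-wave Fermi superfluid with Rashba coupling becomes topological when the Zeeman field $h$ exceeds $h_c=\sqrt{\mu^2+\Delta^2}$ \cite{Sato,Sau}. Its vortex zero mode has been obtained by counting decaying solutions and by an index argument \cite{Sau,Tewari}. For a trapped gas of $400$ atoms, Liu, Jiang, Pu, and Hu \cite{Liu} found numerically a sharp rise of the spin-down core density, which they attributed to the Majorana mode. They also proposed to resolve this mode from the Caroli-de Gennes-Matricon (CdGM) states in the local density of states (LDOS). Related numerical studies include Refs.~\cite{Mizushima,Iskin,Bjornson}, and the use of spin resolution at a vortex center is developed in Ref.~\cite{spin}. Recent work gives WKB wave functions at large Zeeman field \cite{Slobodskoi} and the divergence of the decay length in a lattice model \cite{Mikheeva}. To our knowledge, the laws obeyed by the two probes of Ref.~\cite{Liu} at the transition have not been derived.

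In this work, we derive both laws from the Bogoliubov-de Gennes (BdG) equation, with control of the errors. We make no weak-coupling or semiclassical approximation and assume no particular shape of the core. The vortex center turns out to behave as the end of a near-critical Ising or Kitaev chain. For such chains the end spectrum \cite{chain}, the zero-mode normalization \cite{Peschel}, the trap exponent \cite{trap}, and the surface energy singularity \cite{Diehl} are known. What is new here is the reduction of the trapped 2D vortex to that problem, with its amplitudes, and the consequences for detection.

We find that the core density passes through the transition with a finite slope, which is the same on both sides [Eq.~(\ref{density})]. It therefore does not mark the arrival of the Majorana fermion. The LDOS does mark it, through a universal line shape [Eq.~(\ref{ldos})] and an explicit Majorana weight [Eq.~(\ref{weight})].

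\textit{Mean-field BdG equation}. --- We use the model of Ref.~\cite{Liu} in units $E_F=k_F=1$, where $E_F=\sqrt N\hbar\omega_\perp$ and the trap potential is $r^2/4N$. On spinors $[u_\uparrow,u_\downarrow,v_\uparrow,v_\downarrow]^T$,
\begin{equation}
{\cal H}_{\rm BdG}=\begin{bmatrix}
{\cal H}_\uparrow & V_{\rm SO} & 0 & -\Delta\\
V_{\rm SO}^\dagger & {\cal H}_\downarrow & \Delta & 0\\
0 & \Delta^* & -{\cal H}_\uparrow & V_{\rm SO}^\dagger\\
-\Delta^* & 0 & V_{\rm SO} & -{\cal H}_\downarrow
\end{bmatrix}.
\end{equation}
Here ${\cal H}_{\uparrow,\downarrow}=-\nabla^2+r^2/4N-\mu\mp h$, $V_{\rm SO}=\lambda(\partial_x-i\partial_y)$ with $\lambda>0$, and $\Delta=\Delta(r)e^{-i\varphi}$ with $\Delta(r)$ real and bounded.

Only the angular channel $[u_\uparrow(r)e^{-i\varphi},u_\downarrow(r),v_\uparrow(r)e^{i\varphi},v_\downarrow(r)]$ has a spin-down amplitude at $r=0$. Introduce the two-component functions $a,b=\sqrt{\pi r}\,(u\pm v)$. In this channel the Hamiltonian acts on $(a,b)$ in the familiar off-diagonal form \cite{Sau}
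\begin{align}
H&=\begin{bmatrix}0&A^T\\A&0\end{bmatrix},\qquad J=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\nonumber\\
A&=-\partial_r^2-\lambda J\partial_r-\frac{\lambda\sigma_x}{2r}+\frac{1+2\sigma_z}{4r^2}\nonumber\\
&\quad+\frac{r^2}{4N}-\mu-h\sigma_z+\Delta(r)J.
\end{align}
The transpose $A^T$ differs from $A$ by the sign of $\Delta$. A real state with $a=0$ or $b=0$ is a Majorana state.

We write $\langle\psi,\phi\rangle=\int_0^\infty\psi\cdot\phi\,dr$, without complex conjugation, and $\|\cdot\|$ for the $L^2$ norm. Let $e$ be the spin-down point source, $\langle e,\psi\rangle=\lim_{r\to0}\psi_\downarrow/\sqrt{2\pi r}$. Set $e_a=(e,0)$, $e_b=(0,e)$, and $e_u=(e_a+e_b)/\sqrt2$. The spin-down LDOS at the center is $\rho(E)=\langle e_u,\delta(E-H)e_u\rangle$, and $n_\downarrow(0)=\int f\rho\,dE$ with $f$ the Fermi function. With a Lorentzian resolution $\Gamma$ one measures
\begin{equation}
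\rho_\Gamma(E)=\frac{\Gamma}{\pi}\left\|(H-E-i\Gamma)^{-1}e_u\right\|^2.\label{broad}
\end{equation}

Our reference system, with operators $A_c$ and $H_c$, is the vortex at the transition for $N=\infty$. It has chemical potential $\mu_0$, a profile $\Delta_c(r)=\Delta_0+O(r^{-2})$ with $\Delta_0>0$, and field $h_0=\sqrt{\mu_0^2+\Delta_0^2}$. We do not solve the gap equation. Instead we treat every order parameter that satisfies the following two conditions.

(G) The core is generic: $A_c$ has no normalizable zero mode. Appendix A shows that any profile can be made generic by an arbitrarily small local change.

(R) The mean fields vary regularly. That is, the real matrix $U=A-A_c$ has the form
\begin{equation}
U(r)=\epsilon\,U_1(r)+\frac{r^2}{4N}U_2(r)+U_3(r).\label{U}
\end{equation}
Here $\epsilon$ is the detuning $h-h_c$ at the center of the vortex-free cloud, taken to first order. The matrix $U_1=U_1^\infty+O(1/r)$ is fixed and bounded. The matrix $U_2$ is uniformly bounded, and tends to its local-density value $U_2^\infty=1-(d\Delta/d\mu)J$ for $1\ll r\ll\sqrt N$ and $\epsilon\to0$. The remainder has size $\eta=\sup|U_3|$.

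Throughout, $s$ is a small energy with $|\epsilon|,N^{-1/3},\eta\le s$. As an example, take a core function with an $r^{-2}$ tail and a smooth field dependence. Multiply it by a bounded local-density gap whose first derivatives are Lipschitz near the transition. Then (R) holds with $\eta=O(s^2)$.

\textit{Majorana fermions}. --- We first find the zero-energy solutions at the transition. Far from the core, $A_c$ tends to $-\partial_r^2-\lambda J\partial_r+P$ with $P=-\mu_0-h_0\sigma_z+\Delta_0J$. A solution proportional to $e^{pr}$ requires
\begin{equation}
p\left[p^3+(2\mu_0+\lambda^2)p-2\lambda\Delta_0\right]=0.
\end{equation}
By Descartes' rule the cubic has exactly one positive root $p_+$. Its other two roots have a negative sum and a positive product, so their real parts are negative. The exponents of $A_c^T$ have the opposite signs.

The root $p=0$ belongs to the null vectors $P\ah=P^T\bh=0$,
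\begin{equation}
\ah,\bh=\frac{(\mp\Delta_0,\ \mu_0+h_0)}{\sqrt{2h_0(\mu_0+h_0)}}.
\end{equation}
Direct multiplication gives
\begin{align}
\bh\cdot\ah&=\mu_0/h_0,&\bh\cdot\sigma_z\ah&=-1,\nonumber\\
\bh\cdot J\ah&=-\Delta_0/h_0,&\bh\cdot\sigma_x\ah&=0.\label{products}
\end{align}
Thus $\bh\cdot U\ah$ is the first-order change of $h-h_c$, and $\bh\cdot U_1^\infty\ah=1$. We define
\begin{equation}
c=\frac{\lambda\Delta_0}{h_0},\qquad\gamma=\frac{\bh\cdot U_2^\infty\ah}{4N}=\frac{1}{4N}\frac{dh_c}{d\mu}.
\end{equation}

The last identity in Eq.~(\ref{products}) makes the long-range Rashba term harmless. To see this, write $A_cy=0$ as a first-order system for $Y=(y,y')$. A substitution $Y\to(1+S/r)Y$ with a constant matrix $S$ removes the $1/r$ coupling between the $p=0$ mode and the other three, because their exponents differ. The $1/r$ entry of the $p=0$ mode itself is proportional to $\bh\cdot\sigma_x\ah=0$. This mode is therefore perturbed only by integrable terms, of order $r^{-2}$.

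Now integrate the decaying components outward from a large radius and the others inward from infinity, as in Levinson's theorem \cite{Eastham}. This is a contraction both on bounded functions and on functions with a small exponential decay rate. Hence the solutions bounded at infinity are spanned by two exponentially decaying ones and one with $Y=(\ah,0)+O(1/r)$. For $A_c^T$ they are spanned by one decaying solution $\xi_-$ and one solution $\xi_0$ with $Y=(\bh,0)+O(1/r)$.

Call a source $F$ \emph{localized} if it is a multiple of $e$ plus a function with $\|e^{p_0r}F\|<\infty$, for a fixed small $p_0>0$. For such a source the same contraction gives an exponentially decaying particular solution at large $r$.

The solutions regular at the origin form a two-dimensional space. By (G), they and the two decaying solutions span all solutions of $A_cy=0$. This has three consequences.

(a) There is a unique regular solution of $A_c\chi=0$ with $\chi=\ah+O(1/r)$. It is the Majorana wave function at the point where it delocalizes. Its core amplitude $\chi_0=\langle e,\chi\rangle$ is generically nonzero (Appendix A).

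(b) For localized $F$, the equation $A_cy=F$ has an exponentially decaying solution. We denote the solution for $F=e$ by $y_e$.

(c) For localized $F$, the equation $A_c^T\xi=F$ has a solution which equals $-\langle\chi,F\rangle\xi_0/c$ at large $r$, up to exponentially small terms.

To prove (c), note that a regular bounded solution of $A_c^T\xi=0$ is orthogonal to every localized source by (b), and so vanishes. The regular solutions, $\xi_-$, and $\xi_0$ therefore span all solutions, and the equation with a source has a bounded solution $\xi\to\beta\bh$. Green's identity then gives $\langle\chi,F\rangle=-\lambda\beta\,\ah\cdot J\bh=-c\beta$.

We can now state the result for the LDOS. For ${\rm Im}\,z>0$, let $(\alpha,\beta)$ be the normalizable solution on $r>0$ of
\begin{align}
(c\partial_r+W)\alpha&=z\beta,\qquad W(r)=\epsilon+\gamma r^2,\nonumber\\
(-c\partial_r+W)\beta&=z\alpha,\label{dirac}
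\end{align}
and put $g(z)=-\alpha(0)/\beta(0)$. \emph{Let $s\to0$ with $\eta/s\to0$, at fixed $\epsilon/s$, $1/(Ns^3)$, $E/s$, and $\Gamma/s>0$. Then}
\begin{equation}
\rho_\Gamma(E)\to\rho_c\,{\rm Im}\,g(E+i\Gamma),\qquad\rho_c=\frac{\chi_0^2}{2\pi c}.\label{ldos}
\end{equation}
The proof is in Appendix B. The structure of the core enters only through the factor $\rho_c$, and the outer part of the cloud drops out. Since Eq.~(\ref{ldos}) holds for every $\Gamma/s>0$, the unbroadened LDOS also converges, as a measure in $E/s$. In particular, the weight in a window around an isolated pole of $g$ converges to the weight of that pole.

\textit{Phase diagram}. --- Consider $\gamma>0$, the case of Ref.~\cite{Liu}, in which the topological region grows inward. The cloud is in the mixed phase for $\epsilon<0$, and its center is topological for $\epsilon>0$. Equation (\ref{dirac}) contains the single trap energy $E_*=(c^2\gamma)^{1/3}$, or
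\begin{equation}
\frac{E_*}{E_F}=\left[\frac{1}{4N}\left(\frac{\lambda k_F}{E_F}\frac{\Delta_0}{h_0}\right)^2\frac{dh_c}{d\mu}\right]^{1/3}.\label{Estar}
\end{equation}

The poles of $g$ are the eigenvalues of Eq.~(\ref{dirac}) with $\beta(0)=0$. For \emph{either} sign of $\epsilon$ there is exactly one zero mode,
\begin{equation}
\beta=0,\qquad\alpha=\exp\left[-(\epsilon r+\gamma r^3/3)/c\right].
\end{equation}
For $\epsilon<0$ it peaks on the ring $r=\sqrt{|\epsilon|/\gamma}$, which is the inner edge of the topological region. As $\epsilon$ increases, the ring contracts continuously onto the vortex. The inner-edge and vortex-core Majorana fermions are thus the same state.

The weight of this state in the LDOS is $Z=\pi\rho_cc/\int_0^\infty\alpha^2dr$. In terms of the Scorer function ${\rm Hi}(x)=\pi^{-1}\int_0^\infty e^{xt-t^3/3}dt$,
\begin{equation}
Z=\frac{2^{1/3}\rho_cE_*}{{\rm Hi}(-2^{2/3}\nu)},\qquad\nu=\frac{\epsilon}{E_*}.\label{weight}
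\end{equation}
Its limiting forms are
\begin{equation}
\frac{Z}{\rho_cE_*}\simeq\begin{cases}
\sqrt{2\pi}\,|\nu|^{1/4}e^{-4|\nu|^{3/2}/3},&\nu\ll-1,\\
3.07,&\nu=0,\\
2\pi\nu,&\nu\gg1.
\end{cases}
\end{equation}
In a finite cloud, tunneling to the outer edge can split this line. By Eq.~(\ref{ldos}) the weight $Z$ nevertheless stays within $o(E_*)$ of zero energy.

The line remains isolated while the bulk gap closes. At a pole $E\neq0$, eliminating $\alpha$ gives
\begin{equation}
(-c^2\partial_r^2+2c\gamma r+W^2)\beta=E^2\beta,\qquad\beta(0)=0.
\end{equation}
The first two terms form an Airy operator with lowest eigenvalue $2^{2/3}|a_1|E_*^2$, where $a_1=-2.338\ldots$ is the first zero of ${\rm Ai}$. Also $W^2\ge\epsilon_+^2$, where $\epsilon_+=\max(\epsilon,0)$. Every other line of the limiting spectrum therefore obeys
\begin{equation}
|E|\ge\sqrt{3.71E_*^2+\epsilon_+^2}>1.92\,E_*.\label{gap}
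\end{equation}

The boundary between the two phases is thus a crossover of width $E_*\propto N^{-1/3}$. For $N=400$ the factor $(4N)^{-1/3}$ in Eq.~(\ref{Estar}) is $0.085$. For comparison, the mixed and fully topological spectra shown in Ref.~\cite{Liu} are $0.1E_F$ apart in field.

\textit{Probing Majorana fermions}. --- When $E_*$ is negligible, Eq.~(\ref{dirac}) is solved by $e^{-\kappa r/c}$ with $\kappa=\sqrt{\epsilon^2-z^2}$. Then $g=-(\kappa+\epsilon)/z$, and the limiting LDOS is
\begin{equation}
\frac{\rho(E)}{\rho_c}=2\pi\epsilon_+\delta(E)+\frac{\sqrt{E^2-\epsilon^2}}{|E|}\,\theta(|E|-|\epsilon|).\label{uniform}
\end{equation}

We begin with the core density. The Majorana mode contributes $Z/2=\pi\rho_c\epsilon_+$ to it, which has a kink at the transition. The total density has no such kink. \emph{For $k_BT\le s$, and uniformly in $N$,}
\begin{equation}
n_\downarrow(0)=n_c+n_1\epsilon+n_2\,\epsilon^2\ln\frac1s+O(s^2+\eta).\label{density}
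\end{equation}
Here $n_c$ is the zero-temperature value for $H_c$, $n_1$ is a finite constant common to both signs of $\epsilon$, and
\begin{equation}
n_2=\frac{\chi_0\langle\chi,y_e\rangle}{2\pi c}.
\end{equation}
The proof is in Appendix C. The cancellation can already be seen in Eq.~(\ref{uniform}). Relative to the flat spectrum at $\epsilon=0$, the occupied continuum loses the weight $\pi\rho_c|\epsilon|/2$. Adding the Majorana part leaves $\pi\rho_c\epsilon/2$, which is smooth.

For $N=\infty$, $T=0$, and $\eta=o(\epsilon)$, we may take $s=|\epsilon|$, so the density is differentiable at the transition. In the trap, Eq.~(\ref{weight}) is strongly nonlinear across the window $|\epsilon|\sim E_*$. The density is linear there up to terms of order $N^{-2/3}\ln N+\eta$. A steep rise such as that found in Ref.~\cite{Liu} is compatible with this, since $n_1$ may be large. A true jump or kink at the transition, however, requires an accidental zero mode of $A_c$ or a singularity in the mean fields themselves. Indeed, the jump of the core magnetization found in lattice calculations belongs to a separate, non-topological rearrangement of the core \cite{Bjornson}.

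The LDOS, which is accessible by spatially resolved rf spectroscopy, offers two tests. The first applies when the spectrum (\ref{uniform}) is resolved. One then reads off the peak weight $Z$, the threshold $E_g=|\epsilon|$ of the continuum, and the plateau $\rho_c$ above it. As the transition is approached,
\begin{equation}
\frac{Z}{\rho_cE_g}\to\begin{cases}2\pi,&\text{topological side},\\0,&\text{non-topological side}.\end{cases}\label{ratio}
\end{equation}
This ratio is independent of the interaction, the Rashba coupling, the vortex profile, and the calibration of the signal.

The second test does not require the peak to be resolved. For $\Gamma\gg E_*$, setting $z=i\Gamma$ gives
\begin{equation}
\rho_\Gamma(0)=\rho_c\,\frac{\epsilon+\sqrt{\epsilon^2+\Gamma^2}}{\Gamma}.\label{crossing}
\end{equation}
Curves of $\rho_\Gamma(0)$ against the field, taken at different resolutions, therefore cross at the transition. Improving the resolution raises the signal on the topological side and lowers it on the other, even when $\Gamma$ exceeds the gap $|\epsilon|$. The signals at opposite detunings have the product $\rho_c^2$. CdGM states in the other angular channels do not contribute to either test, whatever their spacing.

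In closing, we note the limits of these results. They concern the spin-down signal of a centered vortex in mean-field theory, and condition (R) on the order parameter is assumed rather than derived. The constants in the error terms depend on the core and can be large when (G) is nearly violated, so we make no claim about numerical accuracy at $N=400$. Within these limits, the low-energy LDOS at all fields and atom numbers near the transition is fixed by bulk parameters and one number, $\chi_0$. Even that number cancels from the ratio (\ref{ratio}) and from the position of the crossing.

\appendix

\section{Generic cores}

Let $D_1$ be the determinant of the Cauchy data $(y,y')$ of the two regular and the two decaying solutions of $A_cy=0$. Condition (G) says that $D_1\neq0$.

Let $y^0$ be the regular solution with $\langle e,y^0\rangle=0$, and let $D_2$ be its conserved Wronskian with $\xi_-$. If $\chi_0=0$, then $y^0\propto\chi$ is bounded, and evaluating the Wronskian at infinity gives $D_2=0$. So $D_1D_2\ne0$ implies both (G) and $\chi_0\neq0$.

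Both $D_j$ are analytic in the amplitudes of compactly supported changes of $\Delta_c$. It suffices to find, for each $j$, one such change with $D_j\neq0$. Arbitrarily small combinations of the two changes then give $D_1D_2\neq0$. By continuity we may use a narrow spike of area $t$ at $r_1$, across which $y'$ jumps by $tJy$.

The spike changes $D_2$ by $\pm t\,\xi_-\cdot Jy^0$, evaluated at $r_1$. Choose $r_1$ where neither vector vanishes. If they are parallel, first place a spike just inside $r_1$. This turns $y^0(r_1)$ and leaves $\xi_-(r_1)$ unchanged. Hence $D_2$ can be made nonzero.

The spike makes $D_1$ a quadratic polynomial in $t$. Its leading coefficient is, up to sign, the product of the $2\times2$ determinants of the values at $r_1$ of the regular pair and of the decaying pair. Set $\Delta_c=0$ for $r<r_1$. The first determinant is then analytic in $r_1$ and nonzero for small $r_1$, so its zeros are isolated.

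The second determinant is nonzero for large $r_1$, unless the limiting constant-coefficient equation has a nontrivial decaying solution with $y(0)=0$. Suppose it has one. Multiply the equation by $e^{-pr}\ell(p)$ and integrate, where $\ell(p)=(\Delta_0-\lambda p,\ p^2+\mu_0+h_0)$ is the left null vector at $p=0$ or $p_+$. This gives $\ell(0)\cdot y'(0)=\ell(p_+)\cdot y'(0)=0$. The two vectors have determinant $\Delta_0p_+^2+\lambda p_+(\mu_0+h_0)>0$. Hence $y'(0)=0$ and $y\equiv0$, a contradiction. So $D_1$ can be made nonzero too.

\section{Local density of states}

For a matrix $U$ we write $\U(a,b)=(U^Tb,Ua)$, so that $H=H_c+\U$. For functions, $O(\cdot)$ refers in this appendix to the $L^2$ norm weighted by any fixed power of $1+sr$.

\textit{Matching estimate}. --- Let $F=(F_a,F_b)$ be localized. Let $\bar U(x)$ be a real matrix polynomial, and put $\bar W=\bh\cdot\bar U\ah$. Let the scalars $\alpha(x),\beta(x)$ and the four-component function $j(x)=(j_a,j_b)$ be smooth and rapidly decreasing, with
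\begin{align}
c\alpha'+\bar W\alpha-z\beta&=\bh\cdot j_b,\nonumber\\
-c\beta'+\bar W\beta-z\alpha&=\ah\cdot j_a,\nonumber\\
\beta(0)&=-\langle\chi,F_a\rangle/c.\label{outer}
\end{align}
We claim that there is a function $\Phi$ such that
\begin{gather}
\Phi=\big(\alpha(sr)\ah,\ \beta(sr)\bh\big)+O(1),\nonumber\\
[H_c+s\bar\U(sr)-sz]\Phi=F+sj(sr)+O(s).\label{match}
\end{gather}

To construct it, take $y$ and $\xi$ from (b) and (c), with $A_cy=F_b$ and $A_c^T\xi=F_a$. Let $\varrho(r)\geq0$ be smooth, zero near the origin, and equal to $r$ for $r\ge1$. Put
\begin{equation}
a=\alpha(s\varrho)\chi+y,\qquad b=\xi+[\beta(s\varrho)-\beta(0)]\xi_0.
\end{equation}
The condition on $\beta(0)$ makes $\xi-\beta(0)\xi_0$ decay exponentially. Since $1/(1+r)$ is square integrable, $(a,b)$ has the form required in the first line of Eq.~(\ref{match}).

For a scalar function $\phi$ we have $[A_c,\phi]=-\phi''-\phi'(2\partial_r+\lambda J)$, and the same for $A_c^T$. The functions $\chi-\ah$, $\xi_0-\bh$, and their derivatives fall off as $1/r$. So $(a,b)$ satisfies the second line of Eq.~(\ref{match}) up to an extra term $sk(sr)$, where
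\begin{align}
k_b&=-\lambda\alpha'J\ah+\alpha\bar U\ah-z\beta\bh-j_b,\nonumber\\
k_a&=-\lambda\beta'J\bh+\beta\bar U^T\bh-z\alpha\ah-j_a.
\end{align}
By Eqs.~(\ref{products}) and (\ref{outer}), $\bh\cdot k_b=\ah\cdot k_a=0$. Thus $k_b$ lies in the range of $P$, and $k_a$ in that of $P^T$. Subtract $sP^{-1}k_b(sr)$ from $a$ and $s(P^T)^{-1}k_a(sr)$ from $b$, cutting both off smoothly inside $r=1$. This cancels the extra term. The new errors are bounded by $s/(1+r)+s^2$ times a rapidly decreasing function of $sr$, and so are $O(s)$. This proves the claim.

\textit{Proof of Eq.~(\ref{ldos})}. --- Put $E+i\Gamma=sz$, $F=e_u$, $j=0$, and
\begin{equation}
\bar U(x)=\frac{\epsilon}{s}U_1^\infty+\frac{x^2}{4Ns^3}U_2^\infty.
\end{equation}
Then Eq.~(\ref{outer}) is Eq.~(\ref{dirac}) in the variable $x=sr$, with $\beta(0)=-\chi_0/(\sqrt2c)$. A Dirac system on a half line has one normalizable solution for nonreal $z$, up to a factor. It obeys
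\begin{equation}
{\rm Im}\,z\int_x^\infty(|\alpha|^2+|\beta|^2)\,dx'=c\,{\rm Im}[\alpha^*(x)\beta(x)].\label{flux}
\end{equation}
The right side is at most $c(|\alpha|^2+|\beta|^2)/2$, so the integral decays exponentially in $x$. By the differential equation, so do the solution and its derivatives. The matching estimate therefore applies.

Next, $\|[\U-s\bar\U(sr)]\Phi\|=o(s^{1/2})$. Indeed, the first term of Eq.~(\ref{U}) contributes $O(s)$. The second contributes $o(s^{1/2})$ by dominated convergence in $x$, and the third contributes $O(\eta s^{-1/2})$. Since $H$ is self-adjoint, $\|(H-sz)^{-1}\|\le1/\Gamma$, and hence
\begin{equation}
\|(H-sz)^{-1}e_u-\Phi\|=o(s^{-1/2}).
\end{equation}
Equation (\ref{broad}) now gives $\pi\rho_\Gamma\to{\rm Im}\,z\int_0^\infty(|\alpha|^2+|\beta|^2)dx$. By Eq.~(\ref{flux}) at $x=0$, this equals $(\chi_0^2/2c)\,{\rm Im}\,g$, as stated.

\section{Core density}

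Write $R=(H-i\omega)^{-1}$ and $R_c=(H_c-i\omega)^{-1}$. Odd functions of $H$ are off-diagonal in $(a,b)$ and even functions are diagonal. Therefore
\begin{equation}
G(\omega)\equiv\int\frac{E\rho(E)\,dE}{E^2+\omega^2}=\langle e_a,Re_b\rangle.
\end{equation}
Here the point source is first smeared, and the smearing is removed in differences such as $\delta G=G-G_c$. For $k_BT\le s$ we split the Fermi function as
\begin{equation}
\frac12-f(E)=\frac1\pi\left[\int_s^\infty\frac{E\,d\omega}{E^2+\omega^2}+\frac{sE}{E^2+s^2}\right]+\zeta(E).
\end{equation}
The remainder $\zeta$ is odd, and $|\zeta|\le Cs^3(E^2+s^2)^{-3/2}$. It follows that
\begin{equation}
n_\downarrow(0)-n_c=-\frac1\pi\left[\int_s^\infty\delta G\,d\omega+s\,\delta G(s)\right]+X,\label{split}
\end{equation}
where $X$ collects the two integrals $\int\zeta\rho\,dE$ for $H$ and $H_c$.

Let $\Psi_{a,b}=R_ce_{a,b}$. The resolvent identity gives exactly $\delta G=-L+Q$, with
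\begin{equation}
L=\langle\Psi_a,\U\Psi_b\rangle,\qquad Q=\langle\U\Psi_a,R\,\U\Psi_b\rangle.
\end{equation}
We use the weight $w=1+\min(\omega,1)r$, so that $|U|\le Csw^2$ for $\omega\ge s$. We also have $\|w^kR_cw^{-k}\|\le C_k/\omega$. This follows on the plane by iterating $[x_i,R_c]=R_c[H_c,x_i]R_c$, because $[H_c,x_i]$ is of first order and $\|\nabla R_c\|\le C\max(\omega^{-1},\omega^{-1/2})$. Norms below may contain any fixed power of $w$, except when $R$ acts.

\textit{Frequencies $\omega\le1$}. --- Apply Eq.~(\ref{match}) with $\omega$ in place of $s$, and with $z=i$ and $\bar U=0$. Then act with $R_c$. For $j=0$ we get
\begin{equation}
R_cF=\langle\chi,F_a\rangle\Theta+O(1),\quad\Theta=\frac{(i\ah,-\bh)}{c}e^{-\omega r/c}.\label{RF}
\end{equation}
Here $\|\Theta\|=O(\omega^{-1/2})$, and the error is proportional to the size of the localized source $F$.

For $F=0$ and $j=c\,\U_1^\infty\Theta$, the solution of Eq.~(\ref{outer}) is $(\alpha,\beta)=(-i,0)e^{-x/c}$. This gives
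\begin{equation}
\langle\U_1^\infty\Theta,R_c\,\U_1^\infty\Theta\rangle=\frac{i}{2c\omega^2}+O(\omega^{-3/2}).\label{second}
\end{equation}

The cancellation of the kink comes from property (b). The localized function $\psi=(y_e,0)$ satisfies $H_c\psi=e_b$, so $\Psi_b=\psi+i\omega R_c\psi$. With $\tau=\langle\chi,y_e\rangle$, Eq.~(\ref{RF}) yields
\begin{equation}
\Psi_a=\chi_0\Theta+O(1),\qquad\Psi_b=\psi+i\omega\tau\Theta+O(\omega).\label{Psi}
\end{equation}
The long-range part of $\Psi_b$ thus carries an extra factor $\omega$. Consequently $L_1(\omega)=\langle\Psi_a,\U_1\Psi_b\rangle$ is bounded on $0<\omega\le1$. Using $r^2/N\le s^3w^2/\omega^2$ for the trap term, we find
\begin{equation}
L=\epsilon L_1(\omega)+O(s^3\omega^{-2}+\eta).\label{L}
\end{equation}

We evaluate $Q$ for $s\le\omega\le1$ in three steps. The source $\U\psi=(0,Uy_e)$ is localized and has no first component, so $R_c\U\psi=O(s)$ by Eq.~(\ref{RF}). It follows that $R_c\U\Psi_b=O(s\omega^{-1/2})$. We also have $\U\Psi_a=O(s\omega^{-1/2})$.

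First, since $R=R_c-R\,\U R_c$ and $\|R\|\le1/\omega$, replacing $R$ by $R_c$ changes $Q$ by $O(s^3\omega^{-2})$.

Second, inserting Eq.~(\ref{Psi}) gives $i\omega\chi_0\tau\langle\U\Theta,R_c\U\Theta\rangle$, with an error $O(s^2\omega^{-1/2})$.

Third, we replace $\U$ by $\epsilon\,\U_1^\infty$, using
\begin{equation}
\|(\U-\epsilon\,\U_1^\infty)\Theta\|\le C(s+s^3\omega^{-5/2}+\eta\omega^{-1/2}).
\end{equation}
The resulting error in $Q$ is this bound times $Cs\omega^{-1/2}$. With Eq.~(\ref{second}) we obtain
\begin{equation}
Q=-\frac{\chi_0\tau\epsilon^2}{2c\,\omega}+O(s^2\omega^{-1/2}+s^3\omega^{-2}+\eta).\label{Q}
\end{equation}

The errors in Eqs.~(\ref{L}) and (\ref{Q}) integrate over $s\le\omega\le1$ to $O(s^2+\eta)$. Extending the integral of $\epsilon L_1$ down to zero costs $O(s^2)$, and $s\,\delta G(s)=O(s^2)$. These frequencies therefore contribute
\begin{equation}
\frac{\epsilon}{\pi}\int_0^1L_1d\omega+n_2\,\epsilon^2\ln\frac1s+O(s^2+\eta)
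\end{equation}
to Eq.~(\ref{split}).

\textit{Frequencies $\omega\ge1$}. --- Let $H_0$ equal $1-\nabla^2$ on $u$ and $\nabla^2-1$ on $v$, and let $R_0$ be its resolvent. In 2D, $R_0e_{a,b}=O(\omega^{-1/2})$. Since $H_c-H_0$ is of first order, $(R_c-R_0)e_{a,b}=O(\omega^{-1})$. Both bounds are uniform in the smearing. Hence $Q=O(s^2\omega^{-2})$, which integrates to $O(s^2)$.

We can write $L={\rm Re}\langle R_ce_u,\U R_ce_u\rangle$. Let $\bar u=\sup|U|/w^2$. Replacing $R_c$ by $R_0$ gives an integrable error $O(\bar u\,\omega^{-3/2})$. For a smeared source, $\langle R_0e_u,\U R_0e_u\rangle$ is analytic in the upper half of the $\omega$ plane and decays as $|\omega|^{-2}$. Its integral over the real axis therefore vanishes. For its real part, which is even in $\omega$, this means $\int_1^\infty=-\int_0^1$, and the smearing can be removed in the latter integral.

Thus $\int_1^\infty L\,d\omega$ is a linear functional of $U$, bounded by $C\bar u$. By Eq.~(\ref{U}) it equals a constant times $\epsilon$, plus $O(s^3+\eta)$.

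\textit{The remainder $X$}. --- Take $\omega=s$. Equation (\ref{RF}) and $R=R_c-R\,\U R_c$ show that $\|RF\|\le Cs^{-1/2}$ for $F=e_a$, $\psi$, and $\U\psi/s$. We have $\int\zeta\rho\,dE=\langle e_a,\zeta(H)e_b\rangle$ and $e_b=H\psi-\U\psi$. The bound on $\zeta$ then gives
\begin{equation}
\left|\int\zeta\rho\,dE\right|\le C\|Re_a\|\left(s^3\|R\psi\|+s^2\|R\,\U\psi\|\right)\le Cs^2.
\end{equation}
The same holds for $H_c$, so $X=O(s^2)$. Adding the three contributions proves Eq.~(\ref{density}).

\end{document}
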